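\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vB}{\mathcal B}
\newcommand{\vE}{\mathcal E}
\newcommand{\vG}{\mathcal G}
\newcommand{\vK}{\mathcal K}
\newcommand{\vO}{\mathcal O}
\newcommand{\VL}{V_{\mathrm L}}
\newcommand{\SL}{S_{\mathrm L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{\widetilde m}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}
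\allowdisplaybreaks

\title{Scattering theory for $C^2$ potentials of order zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a stationary scattering theory on $\R^d$, $d\ge2$, for potentials with $\partial^\alpha V=o(|x|^{-|\alpha|})$, $|\alpha|\le 2$. At high energies $o$ may be replaced by $O$. This removes the decay rate from the theorem of Ito and Skibsted, and the third derivative from that of Agmon, Cruz-Sampedro and Herbst. The scattering data form an $L^2$ space with respect to a measure on the set of classical rays. Under a square Dini condition this measure is the surface measure, and the WKB approximation holds in eikonal coordinates. Under a Dini condition it holds in ordinary spherical coordinates. Both conditions are optimal. In particular there is a smooth potential of size $o(|x|^{-1})$ for which all outgoing waves have singular angular distribution. The main ingredients are a radiation condition bound at the critical weight and a multiplicity one theorem for the asymptotic ray observable.
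\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}

We study stationary scattering for the Schr\"odinger operator
\[
H=-\tfrac12\Delta+V+q\quad\text{on }\mathcal H=L^2(\R^d),\quad d\ge2 .
\]
We write $p=-\i\nabla$, $r=|x|$, $\hat x=x/r$, $\langle x\rangle=(1+r^2)^{1/2}$, $R(z)=(H-z)^{-1}$ and $k=\sqrt{2\lambda}$. Inner products are linear in the second entry.

\begin{cond}\label{cond}
The function $V\in C^2(\R^d;\R)$ satisfies
\[
\kappa:=\limsup_{|x|\to\infty}\,\max_{|\alpha|\le2}|x|^{|\alpha|}|\partial^\alpha V(x)|<\infty .
\]
The function $q$ is real and measurable, and $\langle x\rangle^{1+\tau}q(-\Delta+1)^{-1}$ is compact for some $\tau>0$. The closed interval $I\subset\R_+=(0,\infty)$ contains no eigenvalue of $H$, and $\min I>C_0\kappa$. Here $C_0$ is a large constant depending only on $d$.
\end{cond}

\begin{remarks}
1) If $\kappa=0$ and $\langle x\rangle^{1+\tau}q$ is bounded, every closed interval $I\subset\R_+$ is allowed, see \cite[Theorem~XIII.58]{RS}.

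2) The ratio $\kappa/\min I$ is invariant under dilations. We choose the unit of length so that $\min I=1/2$. Thus $k\ge1$ on $I$.
\end{remarks}

Ito and Skibsted \cite{IS} obtained a complete stationary theory assuming $\partial^\alpha V=O(r^{-|\alpha|-\sigma})$ for $|\alpha|\le2$ and some $\sigma>0$. Earlier works such as \cite{Is,GY} need more derivatives. For $\sigma=0$, Agmon, Cruz-Sampedro and Herbst \cite{ACH} found an eigenfunction expansion at high energies, using at least three derivatives. Asymptotic completeness for $C^2$ potentials is proved in \cite[Chapter~XXX]{Ho}, and under Dini-type integral conditions in \cite[Section~4.7]{DG}. It can fail when the derivatives decay too slowly \cite{Ya}. Without angular regularity the correction to the free dynamics is in general operator-valued, see the survey \cite{De}.

It is suggested in \cite{IS} that the condition used there is optimal. We show that no decay rate is needed, and we determine which rates are needed for the waves to have an explicit form. For instance, let
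\[
\partial^\alpha V=O\bigl(r^{-|\alpha|}(\log r)^{-s}\bigr),\quad|\alpha|\le2 .
\]
There is a complete theory for every $s>0$, and at high energies for $s=0$. The WKB approximation holds throughout this class in eikonal coordinates exactly when $s>1/2$, and in ordinary spherical coordinates exactly when $s>1$. We do not optimize $C_0$, and we do not treat time-dependent wave operators.

\subsection{Main results}

\subsubsection{Stationary eikonal equation}

A \emph{modulus} is a bounded function $\omega\colon\R_+\to\R_+$ such that $\omega(s)\le\omega(t)\max\{s/t,t/s\}^{1/8}$ for all $s,t$. It is \emph{Dini} if $\int_1^\infty\omega\,\d r/r<\infty$, and \emph{square Dini} if $\int_1^\infty\omega^2\,\d r/r<\infty$. Throughout, $\eps>0$ is a small constant depending only on $d$.

\begin{defn}
An \emph{admissible splitting} of $V$ consists of real functions $\VL\in C^\infty$ and $W\in C^1$, both vanishing for $r\le2$, such that $V-\VL-W$ has compact support and
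\begin{align*}
|\partial^\alpha\VL|&\le\eps r^{-|\alpha|}\ \ (|\alpha|\le2),\qquad
|\partial^\alpha\VL|\le\omega(r) r^{-5/2}\ \ (|\alpha|=3),\\
|\partial^\alpha W|&\le\min\{\eps,\omega(r)\}\,r^{-1/2-|\alpha|}\ \ (|\alpha|\le1).
\end{align*}
Here $\omega$ is a modulus with $r^{-1/8}\le\omega(r)\le1$ for $r\ge1$, and $\limsup_{r\to\infty}\omega(r)\le\eps$.
\end{defn}

\begin{proposition}\label{prop:eik}
Suppose Condition~\ref{cond}.
\begin{enumerate}
\item There is an admissible splitting. It has $\omega=O(\omega_0)$ at infinity for any modulus $\omega_0$ such that, for large $|x|$,
\begin{equation}\label{eq:osc}
|x|^2|\nabla^2V(x')-\nabla^2V(x)|\le\omega_0(|x|)\quad\text{if }|x'-x|\le|x|^{1/2}.
\end{equation}
\item Given an admissible splitting and $\lambda\in I$, define rays $y(t,\theta)$ by
\[
\ddot y=-k^{-2}\nabla\VL(y),\quad y(0)=0,\quad\dot y(0)=\theta\in\Sd .
\]
Then $t\theta\mapsto y(t,\theta)$ is a diffeomorphism of $\R^d$. The function $\SL$ given by $\SL(y(t,\theta))=k\int_0^t|\dot y|^2\,\d s$ solves $\frac12|\nabla\SL|^2+\VL=\lambda$ for $x\ne0$.
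\end{enumerate}
\end{proposition}

We regard the \emph{eikonal coordinates} $(t,\theta)$, which go back to \cite{ACH}, as functions of $x$. Write $\d x=J\,\d t\,\d\theta$, where $\d\theta$ is the surface measure. The \emph{WKB wave} is
\begin{equation}\label{eq:WKB}
\phi_0=(2\pi/k)^{1/2}J^{-1/2}\e^{\i\Psi},\qquad
\Psi=\SL-k^{-1}\int_0^tW(y(s,\theta))\,\d s .
\end{equation}

\subsubsection{Stationary scattering theory at fixed energy}

Let $\|u\|_R$ be the $L^2$ norm on $\{R\le r\le2R\}$. The Agmon--H\"ormander space $\vB$ has the norm $\|\psi\|_{L^2(r<1)}+\sum_{n\ge0}2^{n/2}\|\psi\|_{2^n}$. On its dual $\vB^*$ put
\[
[u]=\limsup_{R\to\infty}R^{-1/2}\|u\|_R,\qquad\vB_0^*=\{u\in\vB^*\mid[u]=0\}.
\]
We write $u\simeq v$ if $u-v\in\vB_0^*$. Fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and set
\[
\chi_T=\chi(t/T),\quad\chi_T'=T^{-1}\chi'(t/T),\quad
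(u,v)_T=\frac k{2\pi}\int\chi_T'\,\bar uv\,\d x .
\]
The limiting resolvents $R(\lambda\pm\i0)\colon\vB\to\vB^*$ exist for $\lambda\in I$, see Theorem~\ref{thm:key}. Put $\delta(H-\lambda)=\pi^{-1}\Im R(\lambda+\i0)$.

Our first theorem says that all outgoing waves are asymptotically multiples of a single wave, with factors that are constant along the rays.

\begin{thm}\label{thm:main}
Suppose Condition~\ref{cond}, fix an admissible splitting, and let $\lambda\in I$. There exist $u_\lambda\in\vB^*$ and a finite Borel measure $\mu_\lambda$ with support $\Sd$ such that the following holds with $\vG_\lambda=L^2(\Sd,\mu_\lambda)$.
\begin{enumerate}
\item For continuous $\xi$ the functions $\phi_+[\xi]=\xi(\theta)u_\lambda$ and $\phi_-[\xi]=\xi(\theta)\overline{u_\lambda}$ satisfy
$\lim_{T\to\infty}(\phi_\pm[\xi],\phi_\pm[\xi])_T=\|\xi\|_{\vG_\lambda}^2$.
Hence $\phi_\pm$ extend to topological embeddings $\vG_\lambda\to\vB^*/\vB_0^*$.
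\item There are unique bounded operators $F^\pm(\lambda)\colon\vB\to\vG_\lambda$ such that
\[
R(\lambda\pm\i0)\psi\simeq\phi_\pm[F^\pm(\lambda)\psi],\quad\psi\in\vB .
\]
\item These operators are surjective, and $F^\pm(\lambda)^*F^\pm(\lambda)=\delta(H-\lambda)$. Hence there is a unique unitary operator $\mathsf S(\lambda)$ on $\vG_\lambda$ with $F^+(\lambda)=\mathsf S(\lambda)F^-(\lambda)$.
\end{enumerate}
\end{thm}

In this generality $u_\lambda$ and $\mu_\lambda$ are not explicit. The next two theorems make them so. Let $\vG=L^2(\Sd,\d\theta)$.

\begin{thm}\label{thm:sq}
If the modulus of the splitting is square Dini, then Theorem~\ref{thm:main} holds with $u_\lambda=\phi_0$ and $\vG_\lambda=\vG$. Moreover $F^\pm\colon I\times\vB\to\vG$ are continuous, and $\mathsf S(\cdot)$ is strongly continuous.
\end{thm}

\begin{thm}\label{thm:dini}
Suppose Condition~\ref{cond} with $\kappa=0$, and let $|\nabla^2V|\le\omega_0(r)r^{-2}$ for a Dini modulus $\omega_0$. For large $R$ there is a real $S\in C(I;C^2(\{r>R\}))$ such that
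\begin{equation}\label{eq:S}
\tfrac12|\nabla S|^2+V=\lambda,\qquad\partial_x^\alpha(S-kr)=o(r^{1-|\alpha|})\ \ (|\alpha|\le2),
\end{equation}
locally uniformly in $\lambda$. For any such $R$ and $S$, the assertions (2) and (3) of Theorem~\ref{thm:main} and the continuity assertions of Theorem~\ref{thm:sq} hold with $\vG_\lambda=\vG$ and with $\phi_\pm$ replaced by
\[
\phi_\pm^S[\xi]=(2\pi/k)^{1/2}\chi(r/R)\,r^{-(d-1)/2}\e^{\pm\i S}\xi(\hat x).
\]
\end{thm}

\begin{remarks}
1) The WKB theorem of \cite{IS} is the case of Theorem~\ref{thm:dini} in which $\omega_0$ decays like a power.

2) By \eqref{eq:osc}, Theorem~\ref{thm:sq} applies if $r^2|\nabla^2V|$ is bounded by a square Dini modulus. It also applies if $\nabla^3V=O(r^{-3})$, with no decay of $V$.

3) Except in Theorem~\ref{thm:dini}, the $C^2$ hypothesis serves only to produce a splitting. For example, let $V\in C^1$ tend to zero, with $\nabla V=O(\omega r^{-3/2})$ and $\omega$ square Dini. Then we may take $\VL=0$, and \eqref{eq:WKB} is the Dollard wave.
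\end{remarks}

Let $\vE_\lambda=\{\phi\in\vB^*\cap H^2_{\rm loc}\mid(H-\lambda)\phi=0\}$.

\begin{thm}\label{thm:eig}
In the setting of any of Theorems~\ref{thm:main}--\ref{thm:dini}, the operators $F^\pm(\lambda)^*\colon\vG_\lambda\to\vE_\lambda$ are topological isomorphisms. Any one of $\phi\in\vE_\lambda$, $\xi_+\in\vG_\lambda$, $\xi_-\in\vG_\lambda$ can be completed in exactly one way to a triple with $\phi\simeq\phi_+[\xi_+]-\phi_-[\xi_-]$. Such a triple satisfies
\[
\phi=2\pi\i F^\pm(\lambda)^*\xi_\pm,\quad\xi_+=\mathsf S(\lambda)\xi_-,\quad
2\|\xi_\pm\|^2=\lim_{T\to\infty}(\phi,\phi)_T .
\]
\end{thm}

\subsubsection{Generalized Fourier transforms}

Let $\widetilde{\mathcal H}^\pm_I=\int_I^\oplus\vG_\lambda\,\d\lambda$, with the measurable structure generated by the fields $F^\pm(\cdot)\psi$, $\psi\in\vB$. In the setting of Theorem~\ref{thm:sq} or~\ref{thm:dini} this space is $L^2(I;\vG)$.

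\begin{thm}\label{thm:four}
In the setting of any of Theorems~\ref{thm:main}--\ref{thm:dini}, the maps $1_I(H)\psi\mapsto F^\pm(\cdot)\psi$ extend to unitary operators $1_I(H)\mathcal H\to\widetilde{\mathcal H}_I^\pm$. They carry $H$ into multiplication by $\lambda$.
\end{thm}

\subsubsection{Optimality}

\begin{thm}\label{thm:opt}
Let $\omega$ be a modulus tending to zero at infinity, and let $q=0$.
\begin{enumerate}
\item If $\omega$ is not square Dini, there is a smooth real $V$ with $\partial^\alpha V=O(\omega r^{-1-|\alpha|/2})$ for all $\alpha$, and with the following property. For all $\lambda>0$ and $\psi\in\vB$, the angular distribution
\begin{equation}\label{eq:ang}
C(\Sd)\ni\eta\mapsto\lim_{T\to\infty}\frac k{2\pi T}\int\chi'(r/T)\,\eta(\hat x)\,|R(\lambda+\i0)\psi|^2\,\d x
\end{equation}
is a singular measure. The conclusion of Theorem~\ref{thm:sq} fails both for the splitting with $\VL=0$ and for the one constructed in Proposition~\ref{prop:eik}.
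\item If $\omega$ is not Dini, there is a smooth real $V$ with $\partial^\alpha V=O(\omega r^{-|\alpha|})$ for all $\alpha$, and with the following property. If $\lambda>0$, $\psi\in\vB$, $\xi\in\vG$ and $R(\lambda+\i0)\psi\simeq\phi_+^S[\xi]$ for some real measurable $S$, then $\xi=0$.
\end{enumerate}
\end{thm}

Both potentials have $\kappa=0$, so Theorem~\ref{thm:main} applies to them. The first example is modelled on Riesz products \cite[Section~V.7]{Zy}. The second uses the concentration in critical directions found by Herbst \cite{He} for homogeneous potentials. The square Dini condition has a similar role for elliptic measure \cite{FJK}.

\subsection{Key bounds}

Fix an admissible splitting, and put
\[
H_1=-\tfrac12\Delta+\VL+W,\quad R_1(z)=(H_1-z)^{-1},\quad
\gamma=p-\nabla\SL,\quad h_R=\min\{r/R,R/r\}^{1/2}.
\]
Constants $C$ depend only on $d$ and, locally boundedly, on $k$. In particular they do not depend on $\eps$. Constants $C'$ may also depend on the potentials and on other fixed data, locally uniformly in $\lambda$.

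\begin{thm}\label{thm:key}
Let $\lambda\in I$.
\begin{enumerate}
\item For $\psi\in\vB$ the weak-$*$ limit $u=R(\lambda+\i0)\psi$ exists in $\vB^*$, and $\|u\|_{\vB^*}\le C'\|\psi\|_\vB$. It is continuous in $\lambda$ with values in $H^2_{\rm loc}$. It is the only solution of $(H-\lambda)u=\psi$ in $\vB^*\cap H^2_{\rm loc}$ with $\gamma u\in\vB_0^*$. The same holds for $H_1$.
\item For $\psi\in C_{\rm c}^1(\R^d)$, $u=R_1(\lambda+\i0)\psi$ and $R\ge2$,
\begin{equation}\label{eq:key}
\|\gamma u\|_R^2\le C\int h_R\Bigl(\frac{\omega^2|u|^2}{\langle x\rangle}+r^2|\gamma\psi|^2+|\psi|^2\Bigr)\d x+C'R^{-1/2}\|\psi\|_\vB^2 .
\end{equation}
In particular, for fixed $\psi$,
\begin{equation}\label{eq:key2}
\|\gamma u\|_R\le C'\omega(R),\qquad\limsup_{R\to\infty}\|\gamma u\|_R\le C\eps[u].
\end{equation}
\end{enumerate}
\end{thm}

Part (1) is of a familiar kind, and we prove it by the compactness method, cf.\ \cite{IkS}. Multiplier identities with an eikonal phase appear in \cite{Sa,PV}, and strong radiation bounds for $\sigma>0$ in \cite{HS,IS}. The feature of \eqref{eq:key} needed here is that it reaches the unweighted $L^2$ norm of $\gamma u$, with $\omega$ entering quadratically, although $W$ is not short-range.

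Proposition~\ref{prop:eik} is proved in Section~\ref{sec:eik} and Theorem~\ref{thm:key} in Section~\ref{sec:rad}. Section~\ref{sec:scat} contains the scattering theory, and Section~\ref{sec:ex} the counterexamples. Since $H$ is real, assertions with the lower sign follow by complex conjugation.

\section{Eikonal equation}\label{sec:eik}

\subsection{Regularization}

We use H\"ormander's regularization \cite[Lemma~30.1.1]{Ho} at the limiting scale $r^{1/2}$.

\begin{proof}[Proof of Proposition~\ref{prop:eik} (1)]
Fix a real Schwartz function $\rho$ such that $\int\e^{\i\zeta\cdot z}\rho(z)\,\d z$ equals $1$ near $\zeta=0$ and vanishes for $|\zeta|\ge1/4$. The operator
\[
(\mathcal Mf)(x)=\int f(x+|x|^{1/2}z)\rho(z)\,\d z
\]
reproduces polynomials. For large $R$ the function $\widetilde V=\chi(r/R)V$ obeys $|\partial^\alpha\widetilde V|\le\kappa_1r^{-|\alpha|}$ for $|\alpha|\le2$, with $\kappa_1=C/C_0$. Set
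\[
\VL=\chi(r/2)\mathcal M\widetilde V,\qquad W=\widetilde V-\VL .
\]
A constant $\omega_0$ always satisfies \eqref{eq:osc}. With suitable constants, the modulus $\omega_1=\min\{C\kappa_1,C'\omega_0\}$ satisfies \eqref{eq:osc} for $\widetilde V$, and exceeds $\kappa_1r^{-1/2}$, for all $r\ge2$.

Fix $x$ with $r\ge2$, and let $P$ be the second order Taylor polynomial of $\widetilde V$ at $x$. Then
\[
|(\widetilde V-P)(x+r^{1/2}z)|\le C\omega_1(r)r^{-1}\langle z\rangle^3 .
\]
For $|z|\le r^{1/2}/2$ this follows by applying \eqref{eq:osc} $O(\langle z\rangle)$ times along a segment. For larger $z$ the left-hand side is at most $C\kappa_1|z|^2/r\le C\kappa_1r^{-3/2}|z|^3$. Now $\mathcal M\widetilde V-P=\mathcal M(\widetilde V-P)$, and each derivative of the kernel of $\mathcal M$ gives a factor $r^{-1/2}$. Therefore
\begin{equation}\label{eq:W}
|\partial^\alpha W|\le C\omega_1r^{-1-|\alpha|/2}\ \ (|\alpha|\le2),\qquad|\nabla^3\VL|\le C\omega_1r^{-5/2}.
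\end{equation}
For large $C_0$ the splitting is admissible with $\omega=\max\{C\omega_1,\min\{1,r^{-1/8}\}\}$.
\end{proof}

\subsection{Rays}

Global eikonal solutions for potentials of order zero were constructed in \cite{Ba,CS}. We give a direct proof, since its formulas are needed later. Put
\[
U=k^{-2}\VL,\quad\Phi=\SL/k,\quad M=\nabla^2\Phi,\quad D=\nabla\Phi\cdot\nabla .
\]

\begin{proof}[Proof of Proposition~\ref{prop:eik} (2)]
All bounds $O(\eps)$ are uniform in $k\ge1$. We have $|\dot y|^2=1-2U$ and $\frac12\partial_t^2|y|^2=|\dot y|^2-y\cdot\nabla U=1+O(\eps)$. Moreover
\begin{equation}\label{eq:y}
t\dot y-y=-\int_0^ts\nabla U(y)\,\d s .
\end{equation}
Thus $|y|=t(1+O(\eps))$ and $\dot y=\hat y+O(\eps)$.

Let $Y$ be the derivative of $y$ with respect to the initial velocity. Then $\ddot Y=-(\nabla^2U)Y$, $Y(0)=0$ and $\dot Y(0)=1$. As long as $Y$ is invertible, $N=t\dot YY^{-1}-1$ is symmetric and satisfies
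\begin{equation}\label{eq:N}
tN=-\int_0^t\bigl(N^2+s^2\nabla^2U(y)\bigr)\d s .
\end{equation}
Since $N=0$ for $t\le2$, a continuity argument gives $N=O(\eps)$. The equation $\dot Y=t^{-1}(1+N)Y$ then keeps $Y$ invertible for all $t>0$.

Put $n=t^{-1}(1+N)\dot y+\nabla U=t^{-1}(\hat y+O(\eps))$. Differentiation of the conserved energy gives $n\cdot Ye=\theta\cdot e$ for $e\in\R^d$. So $Y\theta^\perp=n^\perp$, and this space is transversal to $\dot y$. Hence $t\theta\mapsto y$ is a proper local diffeomorphism of $\R^d$, and therefore a diffeomorphism.

For $e\perp\theta$ the same identity gives $\partial_t(\dot y\cdot Ye)=2\dot y\cdot\dot Ye$. Consequently $\nabla\Phi=\dot y$, which proves the eikonal equation.
\end{proof}

It follows that $D=\partial_t$ and $D\log J=\Delta\Phi$. Evaluating on $n^\perp$ and on $\dot y$ we find $\nabla t=n/(n\cdot\dot y)$ and $M=t^{-1}(1+N)-n\otimes n/(n\cdot\dot y)$. Thus
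\begin{equation}\label{eq:M}
\nabla t=\hat x+O(\eps),\quad\nabla\Phi=\hat x+O(\eps),\quad
tM=1-\nabla\Phi\otimes\nabla\Phi+O(\eps).
\end{equation}
The ratios of $t$, $\Phi$ and $r$ are $1+O(\eps)$. So far only $U\in C^2$ was used. If $\partial^\alpha U=o(r^{-|\alpha|})$ for $|\alpha|\le2$, the same formulas give $o(1)$ in place of $O(\eps)$.

\subsection{Bounds along the rays}

\begin{lemma}\label{lem:tr}
For $r\ge1$,
\begin{equation}\label{eq:third}
|\nabla^3\Phi|\le C\omega r^{-3/2},\qquad|\gamma\phi_0|\le C\omega r^{-1/2}|\phi_0| .
\end{equation}
If $f=\xi(\theta)$ with $\xi\in C^1(\Sd)$, then
\begin{equation}\label{eq:grad}
|\nabla f(y(t,\theta))|\le(s/t)^{7/8}|\nabla f(y(s,\theta))|,\quad t\ge s\ge1 .
\end{equation}
If $\xi$ is smooth, then also $|\nabla^2f|\le C'r^{-11/8}$.
\end{lemma}

\begin{proof}
Let $F$ be a symmetric tensor field of order $j\le3$. Suppose $DF+\sum_{i=1}^jM_{(i)}F=G$, where $M_{(i)}$ is $M$ acting on the $i$-th index. By \eqref{eq:M},
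\begin{equation}\label{eq:gron}
D\bigl(t^{j-1/8}|F|\bigr)\le Ct^{j-1/8}\bigl(t^{-1}|F\cdot\nabla\Phi|+|G|\bigr).
\end{equation}
We integrate this along the rays in four cases.

The eikonal equation gives $DM+M^2=-\nabla^2U$. So for $F=\nabla^3\Phi$ we have $G=-\nabla^3U$ and $F\cdot\nabla\Phi=DM=O(t^{-2})$. This yields the first bound.

For $F=\nabla f$, with any function $f$, we have $F\cdot\nabla\Phi=Df$ and $G=\nabla Df$. If $f=\log(\e^{-\i\SL}\phi_0)$, then $Df=-\frac12\Delta\Phi-\i W/k$. The last factor in \eqref{eq:gron} is then at most $C\omega t^{-3/2}$, and the second bound follows. If $f=\xi(\theta)$, then $Df=0$ and we get \eqref{eq:grad}.

Finally, for $F=\nabla^2(\xi(\theta))$ we have $F\cdot\nabla\Phi=-M\nabla f=O(t^{-15/8})$ and $G=-\nabla^3\Phi\cdot\nabla f=O(t^{-19/8})$.
\end{proof}

In particular, for smooth $\xi$,
\begin{equation}\label{eq:gphi}
\|\gamma(\xi(\theta)\phi_0)\|_R\le C\omega(R)\|\xi\|_\vG+C'R^{-3/8}.
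\end{equation}

\section{Radiation condition bounds}\label{sec:rad}

\subsection{The basic inequality}

For $R\ge2$ define a bounded weight $m=m_R$ by $m(0)=0$ and
\[
m'(s)=(s/R)^{1/2}\ \ (s\le R),\qquad m'(s)=(R/s)^{3/2}\ \ (s\ge R).
\]
We evaluate $m$ and $m'$ at $\Phi$, and put $\tm=|\nabla\Phi|^{-2}m$. Then
\begin{equation}\label{eq:m}
\Phi m'\le\tfrac32m,\quad m\le Crh_R,\quad m^2/m'\le Cr^2h_R,\quad|\nabla\tm|\le Cm/r .
\end{equation}

\begin{proposition}\label{prop:basic}
Let $z=\lambda+\i\Gamma$ with $\lambda\in I$ and $0\le\Gamma\le1$. Suppose $u\in\vB^*\cap H^2_{\rm loc}$, $\gamma u\in\vB_0^*$ and $(H_1-z)u=\psi\in\vB$. Put $v=\e^{-\i\SL}\chi(r)u$ and $g_0=\e^{-\i\SL}\chi(r)\psi$. Then
\begin{equation}\label{eq:basic}
\int m'|\nabla v|^2\le C\int h_R\frac{\omega^2+\Gamma}r|v|^2+C|\langle\Delta v,\tm g_0\rangle|+CR^{-1/2}\|u\|^2_{H^2(r<2)} .
\end{equation}
\end{proposition}

Note that $\|\gamma u\|_R^2$ is at most $C$ times the left-hand side.

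\begin{proof}
\emph{Step I.} By ellipticity $\Delta v\in\vB^*$. The eikonal equation gives
\[
-\tfrac12\Delta v-\i k\bigl(D+\tfrac12\Delta\Phi\bigr)v-\i\Gamma v+Wv=g,\qquad g=g_0+\e^{-\i\SL}[H_1,\chi(r)]u .
\]
Multiply by $\tm\Delta\bar v$, take the imaginary part and integrate by parts. This gives
\begin{equation}\label{eq:id}
\begin{split}
k\int Q(\nabla v)+\Gamma\int\tm|\nabla v|^2
={}&-\Re\int v\nabla\bar v\cdot\bigl(\tfrac k2\nabla(\tm\Delta\Phi)+\Gamma\nabla\tm\bigr)\\
&+\Im\int v\nabla\bar v\cdot\nabla(\tm W)+\Im\langle\Delta v,\tm g\rangle,
\end{split}
\end{equation}
where
\[
Q(\zeta)=\Re\bigl[(\nabla\tm\cdot\bar\zeta)(\nabla\Phi\cdot\zeta)\bigr]+\tm\,\bar\zeta\cdot M\zeta-\tfrac12(D\tm)|\zeta|^2 .
\]
To be precise, we first use $(1-\chi_T)\tm$ in place of $\tm$, and let $T\to\infty$ after the estimates below. The terms containing $\nabla\chi_T$ are bounded by $CRT^{-1}\int_{T\le t\le2T}|\nabla v|(|\nabla v|+|v|)$. They tend to zero because $\nabla v\in\vB_0^*$.

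\emph{Step II.} Let $e=\nabla\Phi/|\nabla\Phi|$, and write $\zeta=\zeta_\|e+\zeta_\perp$ with $\zeta_\perp\perp e$. We have $|\nabla\Phi|\nabla\tm=m'e-2\tm Me$. Therefore all terms containing both $M$ and $\zeta_\|$ cancel, and
\[
Q(\zeta)=\tfrac12m'\bigl(|\zeta_\||^2-|\zeta_\perp|^2\bigr)+\tm\bigl(\bar\zeta_\perp\cdot M\zeta_\perp+(e\cdot Me)|\zeta_\perp|^2\bigr).
\]
By \eqref{eq:M} and \eqref{eq:m} the last term is at least $(\frac23-O(\eps))m'|\zeta_\perp|^2$. Hence $Q(\zeta)\ge\frac18m'|\zeta|^2$.

\emph{Step III.} By \eqref{eq:third},
\[
|\nabla(\tm\Delta\Phi)|+|\nabla(\tm W)|\le Cm\,\omega r^{-3/2}.
\]
The corresponding integrands in \eqref{eq:id} are thus at most $\frac1{16}m'|\nabla v|^2+Ch_R\omega^2r^{-1}|v|^2$. Similarly $|v||\nabla v||\nabla\tm|\le\tm|\nabla v|^2+Ch_Rr^{-1}|v|^2$. Finally $g-g_0$ is supported in $r\le2$, where $\tm\le CR^{-1/2}$.
\end{proof}

\subsection{Proof of the key bounds}

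Write $H=H_1+q_1$. We may assume $\tau\le1/4$. The operator $q_1$ is $\Delta$-bounded with relative bound zero. So the $H^2$ norm of $u$ on a dyadic annulus is controlled by the $L^2$ norms of $u$ and $(H-z)u$ on the neighbouring annuli. The same norms control $R^{1+\tau}\|q_1u\|_R$. We use these elliptic estimates without further comment.

If $(H-z)u=\psi$, or if $(H_1-z)u=\psi$, Green's formula gives
\begin{equation}\label{eq:flux}
2\pi(u,u)_T=2\int(1-\chi_T)\bigl(\Im\bar\psi u-\Gamma|u|^2\bigr)-\Re\int\bar u\,\nabla\chi_T\cdot\gamma u .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
The function $2\lambda-(2+x\cdot\nabla)(\VL+W)$ is positive. By the virial theorem \cite[Theorem~XIII.59]{RS}, $H_1$ has no eigenvalue in $I$. So Steps I and II apply to $H_1$ as well as to $H$.

\emph{Step I.} We prove uniqueness. Let $u\in\vE_\lambda$ and $\gamma u\in\vB_0^*$. By \eqref{eq:flux} we have $u\in\vB_0^*$, and hence $\nabla u\in\vB_0^*$. Thus Proposition~\ref{prop:basic} applies to $u$ and to $\bar u$, with $\psi=-q_1u$ and $\psi=-q_1\bar u$.

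Suppose $\|u\|_R^2=O(R^{1-\beta})$ for some $\beta\in[0,1]$. This holds for $\beta=0$. We have $m\le CR\min\{1,r/R\}^{3/2}$ and $2|\nabla\SL||u|\le|\gamma u|+|\gamma\bar u|$. Summing over dyadic annuli in \eqref{eq:basic} we obtain
\[
\|u\|_R^2=O\bigl(R^{-\min\{\beta,1/4\}}+R^{1-\beta-\tau}\bigr)=O(R^{1-\beta-\tau}).
\]
After finitely many steps the exponent is negative, so that $u\in L^2$. As $\lambda$ is not an eigenvalue, $u=0$.

\emph{Step II.} Let $0<\Gamma\le1$, $u=R(z)\psi$ and $A=\|u\|_{\vB^*}+\|\psi\|_\vB$. Applying \eqref{eq:basic} with the source $\psi-q_1u$ gives
\begin{equation}\label{eq:weak}
R^{-1}\|\gamma u\|_R^2\le C'A\bigl(AR^{-\tau}+\|\min\{1,r/R\}\psi\|_\vB\bigr).
\end{equation}
Suppose that $R(z)\colon\vB\to\vB^*$ is not bounded locally uniformly in $\lambda$. Then there are $z_j\to\lambda\in I$ and $u_j=R(z_j)\psi_j$ with $\|u_j\|_{\vB^*}=1$ and $\|\psi_j\|_\vB\to0$. By \eqref{eq:flux} and \eqref{eq:weak},
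\[
(u_j,u_j)_T\le C'\bigl(T^{-\tau}+\|\psi_j\|_\vB\bigr)^{1/2}.
\]
So for large $j$ the supremum defining $\|u_j\|_{\vB^*}$ is attained in a fixed ball. A subsequence converges in $H^1_{\rm loc}$ to a non-zero $u\in\vE_\lambda$, and $\gamma u\in\vB_0^*$ by \eqref{eq:weak}. This contradicts Step~I.

Now fix $\psi$ and let $z\to\lambda$. Every limit point of $R(z)\psi$ in $H^1_{\rm loc}$ lies in $\vB^*$, solves $(H-\lambda)u=\psi$, and satisfies \eqref{eq:weak} with $A=C'\|\psi\|_\vB$. By Step~I there is only one such point. The same argument with real $z$ gives continuity. This proves (1).

\emph{Step III.} For $\psi\in C_{\rm c}^1$, an integration by parts and \eqref{eq:m} give
\[
|\langle\Delta v,\tm g_0\rangle|^2\le C\int m'|\nabla v|^2\int h_R\bigl(r^2|\gamma\psi|^2+|\psi|^2\bigr).
\]
Together with \eqref{eq:basic} this proves \eqref{eq:key}. The bounds \eqref{eq:key2} follow, since $h_R\,\omega(r)^2\le h_R^{1/2}\omega(R)^2$ and $R^{-1/2}\le\omega(R)^2$.
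\end{proof}

\section{Stationary scattering theory}\label{sec:scat}

\subsection{The space of outgoing waves}

Fix $\lambda\in I$. By Theorem~\ref{thm:key} (1),
\begin{equation}\label{eq:res}
R(\lambda+\i0)=R_1(\lambda+\i0)\bigl(1-q_1R(\lambda+\i0)\bigr),
\end{equation}
and the space $\vO=R(\lambda+\i0)\vB$ coincides with $R_1(\lambda+\i0)\vB$. The subspace $\vO_0=R_1(\lambda+\i0)C_{\rm c}^1$ is dense in it, and consists of $C^1$ functions. Let $\vK$ be the closure of $\vO$ in $\vB^*/\vB_0^*$. By \eqref{eq:flux},
\begin{equation}\label{eq:pars}
\lim_{T\to\infty}(u,u)_T=\langle\psi,\delta(H-\lambda)\psi\rangle\quad\text{for }u=R(\lambda+\i0)\psi .
\end{equation}
This limit is comparable to $[u]^2$. Hence $\vK$ is a separable Hilbert space with inner product $(u_1,u_2)_\vK=\lim_T(u_1,u_2)_T$.

\begin{lemma}\label{lem:rep}
Multiplication by $\xi(\theta)$ defines a unital $*$-representation of $C(\Sd)$ on $\vK$.
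\end{lemma}

\begin{proof}
Only the invariance of $\vK$ needs proof. By density we may take $\xi$ smooth and $u\in\vO_0$. Let $f=\chi(r)\xi(\theta)$. For large $r$ we have $\nabla f\cdot\nabla\SL=0$, and hence
\[
(H_1-\lambda)(fu)=-\i\nabla f\cdot\gamma u-\tfrac12(\Delta f)u .
\]
By Lemma~\ref{lem:tr} and \eqref{eq:key2}, the norm $\|\cdot\|_R$ of the right-hand side is $O(R^{-7/8})$. So $(H_1-\lambda)(fu)\in\vB$. Also $\gamma(fu)\in\vB_0^*$, and therefore $fu\in\vO$.
\end{proof}

Define measures on $\Sd$ by $\mu_{u_1,u_2}(\eta)=(u_1,\eta(\theta)u_2)_\vK$. The total variation of $\mu_{u_1,u_2}$ is at most $\|u_1\|_\vK\|u_2\|_\vK$.

\subsection{Flux and transport identities}

Let $\Sigma_s=\{t=s\}$, with outer unit normal $\mathbf n$ and area element $\d A$. Then $(\nabla\Phi\cdot\mathbf n)\,\d A=J\,\d\theta$ and $\nabla\Phi\cdot\mathbf n=1+O(\eps)$. For $u=R_1(\lambda+\i0)\psi\in\vO_0$ and $s\ge4$ put
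\[
w=u/\phi_0,\quad w(s)=w(y(s,\cdot))\in\vG,\quad e(s)=\|\gamma u\|_{L^2(\Sigma_s)} .
\]
By the co-area formula, $\int_R^{2R}e(s)^2\,\d s\le C\int_{R\le t\le2R}|\gamma u|^2$.

For $u_1,u_2\in\vO_0$ let $E=\frac12(\bar u_1\gamma u_2+u_2\overline{\gamma u_1})$. The current $\bar u_1u_2\nabla\SL+E$ is divergence free away from the sources. Suppose the sources vanish for $t\ge s$, and let $\eta\in C^1(\Sd)$. Test the current against $(1-\chi_T)\eta(\theta)$ on $\{t>s\}$, and let $T\to\infty$. We get
\begin{equation}\label{eq:Fl}
2\pi\mu_{u_1,u_2}(\eta)=2\pi\langle w_1(s),\eta w_2(s)\rangle+\int_{\Sigma_s}\eta E\cdot\mathbf n\,\d A+\int_{t>s}\nabla(\eta(\theta))\cdot E\,\d x .
\end{equation}
In particular, for $u_1=u_2=u$,
\begin{equation}\label{eq:Fl1}
\bigl|\|w(s)\|^2-\|u\|_\vK^2\bigr|\le C\|w(s)\|e(s).
\end{equation}
If instead $\psi$ vanishes for $t\le s$, the flux through $\Sigma_s$ is zero, and then $\|w(s)\|\le Ce(s)$.

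Next let $\phi=\eta(\theta)\phi_0$. The amplitude $a=\e^{-\i\SL}\phi$ solves $k(D+\frac12\Delta\Phi)a=-\i Wa$. A direct computation then gives
\[
\operatorname{div}\bigl(\bar\phi u\nabla\SL+\tfrac12\bar\phi\,\gamma u\bigr)=\i\bar\phi\psi-\tfrac\i2\,\overline{\gamma\phi}\cdot\gamma u .
\]
Hence, for $4\le s<s'$,
\begin{equation}\label{eq:Tr}
\begin{split}
\Bigl|2\pi\langle\eta,w(s')-w(s)\rangle&-\i\int_{s<t<s'}\bar\phi\psi\Bigr|\\
&\le\int_{s<t<s'}|\gamma\phi||\gamma u|+C\|\eta\|_\vG\bigl(e(s)+e(s')\bigr).
\end{split}
\end{equation}

The following lemma produces outgoing waves with an approximately prescribed profile on a distant surface.

\begin{lemma}\label{lem:src}
Let $\xi\in C^\infty(\Sd)$ with $\|\xi\|_\vG=1$. For large $T$ there are $u_T\in\vO_0$, with source supported in $\{T\le t\le2T\}$, and $s_T\in[2T,4T]$, such that
\[
\|u_T\|_{\vB^*}\le C',\quad\|\gamma u_T\|_R\le C'\omega(R)\ \ (R\ge2),\quad e_T(s_T)\le C'T^{-1/2}.
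\]
Moreover, for all $\eta\in C^\infty(\Sd)$,
\[
\limsup_{T\to\infty}|\langle\eta,w_T(s_T)-\xi\rangle|\le C\|\eta\|_\vG\limsup_{r\to\infty}\omega(r)^2 .
\]
\end{lemma}

\begin{proof}
Take the source $\psi_T=-\i k\chi_T'\xi(\theta)\phi_0$. Then $\|\psi_T\|\le CT^{-1/2}$, and by \eqref{eq:gphi} we have $\|r\gamma\psi_T\|\le C\omega(T)+C'T^{-3/8}$. Theorem~\ref{thm:key} gives the first two bounds.

Let $A_T=\sup_{R\ge\sqrt T}R^{-1/2}\|u_T\|_R$. By \eqref{eq:flux} we have $A_T^2\le CA_T+o(1)$, so $A_T\le C+o(1)$. A second use of \eqref{eq:key} now shows that the $L^2$ norm of $\gamma u_T$ on $\{T/2\le t\le4T\}$ is at most $C\omega(T)+o(1)$.

Choose $s\in[T/2,T]$ and $s_T\in[2T,4T]$ at which $e_T\le C'T^{-1/2}$. The flux through $\Sigma_s$ is zero, so $\|w_T(s)\|\to0$. For $\phi=\eta(\theta)\phi_0$ we have $\i\int\bar\phi\psi_T=2\pi\langle\eta,\xi\rangle$. The last assertion follows from \eqref{eq:Tr} and \eqref{eq:gphi}.
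\end{proof}

\subsection{Construction in general}

The representation of Lemma~\ref{lem:rep} has multiplicity one, for the following reason. By \eqref{eq:key2}, the amplitude of an outgoing wave is almost constant on cells of diameter $s^{1/2}$ in $\Sigma_s$. Moreover little flux passes between the tubes of rays issuing from these cells.

\begin{proposition}\label{prop:cyc}
The representation of Lemma~\ref{lem:rep} has a cyclic vector.
\end{proposition}

\begin{proof}
\emph{Step I.} Replacing $\VL$ and $W$ by $k^{-2}\VL(\cdot/k)$ and $k^{-2}W(\cdot/k)$ preserves admissibility. So we may assume $k=1$, and then $C$ depends only on $d$.

By the spectral multiplicity theorem, the representation is equivalent to multiplication on $\bigoplus_jL^2(\nu_j)$, where $\nu_1\gg\nu_2\gg\cdots$. Suppose there is no cyclic vector. Then $\nu_2\ne0$, and we normalize it to a probability measure $\nu$. The vectors $u_1=(\d\nu/\d\nu_1)^{1/2}\in L^2(\nu_1)$ and $u_2=1\in L^2(\nu)$ satisfy $\mu_{u_a,u_b}=\delta_{ab}\nu$. By density we may replace them by $u_1,u_2\in\vO_0$ with
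\begin{equation}\label{eq:two}
\|u_a\|_\vK\le2,\qquad\|\mu_{u_a,u_b}-\delta_{ab}\nu\|\le\eps\quad(a,b=1,2),
\end{equation}
the last norm being the total variation. By \eqref{eq:key2}, for all large $R$,
\[
\|u_a\|_R\le CR^{1/2},\qquad\|\gamma u_a\|_R\le C\eps .
\]
Chebyshev's inequality gives arbitrarily large $s$ such that $\|u_a\|_{L^2(\Sigma_s)}\le C$ and $e_a(s)\le C\eps s^{-1/2}$ for $a=1,2$. Fix such an $s$.

\emph{Step II.} By \eqref{eq:M}, radial projection maps $\Sigma_s$ diffeomorphically onto the sphere of radius $s$. This map and its inverse have derivatives bounded by $2$. Cover that sphere by caps of radius $s^{1/2}$ with bounded overlap, and take a subordinate smooth partition of unity with gradients $O(s^{-1/2})$. Transfer it to $\Sigma_s$ and extend it constantly along the rays. We obtain functions $f_l=f_l(\theta)\ge0$ with $\sum_lf_l=1$. The rays are uniformly transversal to $\Sigma_s$, so \eqref{eq:grad} gives
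\[
\sum_l|\nabla f_l|\le Cs^{-1/2}(s/t)^{7/8}\quad\text{for }t\ge s .
\]
Put $v_a=\e^{-\i\SL}u_a$ and $\d\sigma=J\,\d\theta/(2\pi)$. Let $G_l$ be the $2\times2$ matrix with entries $\int_{\Sigma_s}f_l\bar v_av_b\,\d\sigma=\langle w_a(s),f_lw_b(s)\rangle$. By \eqref{eq:Fl} and \eqref{eq:two},
\begin{equation}\label{eq:G1}
\sum_l\|G_l-\nu(f_l)I_2\|\le C\eps+C\sum_{j\ge0}s^{-1/2}2^{-7j/8}(2^js)^{1/2}\eps\le C\eps .
\end{equation}

\emph{Step III.} Let $c_{l,a}$ be the mean of $v_a$ with respect to $f_l\,\d\sigma$. Then $G_l=P_l+Z_l$, where $P_l$ has rank at most one and $Z_l$ has the entries
\[
\int_{\Sigma_s}f_l\,\overline{(v_a-c_{l,a})}\,(v_b-c_{l,b})\,\d\sigma .
\]
The mean minimizes the quadratic deviation. So the Poincar\'e inequality on the caps gives
\[
\sum_l\|Z_l\|\le Cs\bigl(e_1(s)^2+e_2(s)^2\bigr)\le C\eps^2 .
\]
Since $P_l$ has a non-trivial kernel, $\nu(f_l)\le\|P_l-\nu(f_l)I_2\|$. Summing over $l$ and using \eqref{eq:G1} we find $1\le C\eps$. This is false for small $\eps$.
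\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u_\lambda$ represent a cyclic vector, and put $\mu_\lambda=\mu_{u_\lambda,u_\lambda}$. Then $\phi_+$ extends to a unitary operator $\vG_\lambda\to\vK$. This gives (1) and (2), and shows that $F^\pm(\lambda)$ have dense range. The identity in (3) is \eqref{eq:pars}. Thus $\mathsf S(\lambda)$ exists and is unitary.

To find the support of $\mu_\lambda$, let $O\subseteq\Sd$ be open and non-empty. Choose smooth $\xi$ and $\eta\ge0$ supported in $O$, with $\|\xi\|_\vG=1$ and $\eta=1$ on $\operatorname{supp}\xi$. As above we may take $k=1$. By Lemma~\ref{lem:src}, $|\langle\xi,w_T(s_T)\rangle|\ge1/2$ for large $T$. Hence \eqref{eq:Fl} gives
\[
\mu_{u_T,u_T}(\eta)=\langle w_T(s_T),\eta w_T(s_T)\rangle+O(T^{-3/8})\ge\tfrac14+o(1).
\]
Since $\mu_{u_T,u_T}\ll\mu_\lambda$, we have $\mu_\lambda(O)>0$.

It remains to prove surjectivity. For $u_1,u_2\in\vO$ we have
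\[
p(u_1u_2)=2u_1u_2\nabla\SL+u_1\gamma u_2+u_2\gamma u_1 .
\]
Integrate this against the field $\chi_T'|\nabla\SL|^{-2}\nabla\SL$, whose divergence is $O(T^{-2})$. It follows that $\int\chi_T'u_1u_2\to0$. Therefore
\begin{equation}\label{eq:orth}
\lim_{T\to\infty}(\phi,\phi)_T=\|\xi_+\|^2+\|\xi_-\|^2\quad\text{if }\phi\simeq\phi_+[\xi_+]-\phi_-[\xi_-].
\end{equation}
For $\xi_\pm=F^\pm(\lambda)\psi$ we have
\begin{equation}\label{eq:wm}
2\pi\i F^\pm(\lambda)^*\xi_\pm=R(\lambda+\i0)\psi-R(\lambda-\i0)\psi\simeq\phi_+[\xi_+]-\phi_-[\xi_-].
\end{equation}
By \eqref{eq:orth} and density, $F^\pm(\lambda)^*$ are bounded below. The closed range theorem shows that $F^\pm(\lambda)$ are surjective.
\end{proof}

\subsection{WKB approximations}

\begin{proof}[Proof of Theorem~\ref{thm:sq}]
Now let $\phi_+[\xi]=\xi(\theta)\phi_0$. Then $(\phi_+[\xi],\phi_+[\xi])_T=\|\xi\|^2_\vG$ for all $T$. We show that $\vK=\phi_+[\vG]$, which means that $\phi_0$ is a cyclic vector with measure $\d\theta$.

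\emph{Step I.} Let $u\in\vO_0$. By \eqref{eq:key2} and the square Dini condition, $\gamma u\in L^2$. Put $b(s)=\int|\nabla w(y(s,\theta))|^2\,\d\theta$. By \eqref{eq:third},
\[
\int_4^\infty\bigl(b(s)+e(s)^2\bigr)\,\d s\le C\int_{r\ge2}\bigl(|\gamma u|^2+\omega^2r^{-1}|u|^2\bigr)\d x<\infty .
\]
So there are $s_j\uparrow\infty$ with $s_j(b(s_j)+e(s_j)^2)\to0$. By \eqref{eq:Fl1}, $\|w(s_j)\|\to\|u\|_\vK$.

We use $w(s_j)$ itself as a test function. Its extension along the rays has gradient at most $C|\nabla w|$ on $\Sigma_{s_j}$. Hence Lemma~\ref{lem:tr} gives
\[
\int_{t>s_j}|\gamma\phi_+[w(s_j)]|^2\le Cs_jb(s_j)+C\|w(s_j)\|^2\int_{s_j}^\infty\omega^2\frac{\d r}r\longrightarrow0 .
\]
By \eqref{eq:Tr}, $|\langle w(s_j),w(s)-w(s_j)\rangle|\le o(1)+C'e(s)$ as $j\to\infty$, uniformly in $s>s_j$. Combining this with \eqref{eq:Fl1} we get
\begin{align*}
\|w(s)-w(s_j)\|^2&=\|w(s)\|^2-\|w(s_j)\|^2-2\Re\langle w(s_j),w(s)-w(s_j)\rangle\\
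&\le o(1)+C'\bigl(e(s)+e(s)^2\bigr).
\end{align*}
Thus $w(s_j)$ converges to some $\xi_u\in\vG$. Since $e\in L^2$, the averages of $\|w(s)-\xi_u\|^2$ over $[R,2R]$ tend to zero. So $u\simeq\phi_+[\xi_u]$, and by density $\vK\subseteq\phi_+[\vG]$.

\emph{Step II.} Let $\eta$ be smooth, and let the source of $u$ vanish for $t\ge s$. Taking $s'=s_j\to\infty$ in \eqref{eq:Tr} gives
\begin{equation}\label{eq:tail}
|\langle\eta,\xi_u-w(s)\rangle|\le C'\int_s^\infty\omega^2\frac{\d r}r+C'e(s).
\end{equation}
The constant depends on $u$ only through $\sup_R\|\gamma u\|_R/\omega(R)$. Apply this to $u_T$ and $s_T$ from Lemma~\ref{lem:src}. Since $\omega\to0$, we see that $\xi_{u_T}\to\xi$ weakly. So the closed subspace $\phi_+^{-1}(\vK)$ contains all smooth functions, and equals $\vG$.

\emph{Step III.} We prove continuity, first for $H_1$ and $\psi\in C_{\rm c}^1$. Averaging \eqref{eq:tail} in $s$ shows that $(\phi_+[\eta],u)_T\to\langle\eta,\xi_u\rangle$ locally uniformly in $\lambda$. For fixed $T$ the left-hand side is continuous in $\lambda$. So $\xi_u$ is weakly continuous. Its norm is continuous by \eqref{eq:pars}, and hence it is continuous in $\vG$. Local uniform boundedness extends this to joint continuity on $I\times\vB$.

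The map $(\lambda,\psi)\mapsto q_1R(\lambda+\i0)\psi\in\vB$ is continuous. So \eqref{eq:res} gives the result for $H$. Finally,
\[
(\mathsf S(\lambda')-\mathsf S(\lambda))F^-(\lambda)\psi=\mathsf S(\lambda')\bigl(F^-(\lambda)-F^-(\lambda')\bigr)\psi+\bigl(F^+(\lambda')-F^+(\lambda)\bigr)\psi .
\]
Since $F^-(\lambda)$ is surjective, $\mathsf S$ is strongly continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dini}]
The ray construction of Section~\ref{sec:eik}, applied to the $C^2$ function $\chi(r/R)V$ with $R$ large, gives a solution of \eqref{eq:S} for $r>2R$. Now let $S$ be any solution. Use the splitting of Proposition~\ref{prop:eik}. Then $\omega=O(\omega_0)$, so Theorem~\ref{thm:sq} applies. Integration from infinity gives $\nabla V=O(\omega_0/r)$. By \eqref{eq:W} we then have $\partial^\alpha U=O(\omega_0r^{-|\alpha|})$ for $|\alpha|=1,2$. All limits below are uniform in $\theta$ and locally uniform in $\lambda$.

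\emph{Step I.} Since $\ddot y$ is integrable, $\dot y$ and $y/t$ converge to some $\Omega(\theta)\in\Sd$. By \eqref{eq:N},
\[
\|N(t)\|\le t^{-1}\int_0^t\bigl(\tfrac12\|N\|+C'\omega_0\bigr)\d s .
\]
Since $t^{-1}\int_0^t\omega_0\,\d s\le\frac87\omega_0(t)$, this implies $N=O(\omega_0)$. As $\partial_t(Y/t)=t^{-1}N\,(Y/t)$, the matrix $Y/t$ has an invertible limit. Thus $\Omega$ is a local $C^1$ diffeomorphism of $\Sd$. It is homotopic to the identity through $\hat y(t,\cdot)$, so it is a covering of degree one and hence a diffeomorphism. Its Jacobian is $J_+=\lim_{t\to\infty}t^{1-d}J$.

\emph{Step II.} We compare the phases by the method of \cite{HS,IS}. Let $\zeta=\nabla(S-\SL)=o(1)$. For large $r$ the two eikonal equations give
\[
k\nabla\Phi\cdot\zeta=-W-\tfrac12|\zeta|^2,\qquad kD\zeta=-(\nabla^2S)\zeta-\nabla W .
\]
Moreover $t\nabla^2S=k(1-\nabla\Phi\otimes\nabla\Phi)+o(1)$. Thus $D|\zeta|\le-\frac78t^{-1}|\zeta|+C'\omega t^{-3/2}$ for large $t$, and so $\zeta=O(\omega t^{-1/2})$. Then $kD(S-\Psi)=-\frac12|\zeta|^2$ is integrable. Hence $S-\Psi$ has a limit $\Theta(\theta)$ along each ray.

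\emph{Step III.} For continuous $\xi$, and by density for all $\xi\in\vG$, we conclude that
\[
\phi_\pm^S[\xi]\simeq\phi_\pm\bigl[J_+^{1/2}\e^{\pm\i\Theta}\,\xi\circ\Omega\bigr].
\]
The maps $\xi\mapsto J_+^{1/2}\e^{\pm\i\Theta}\xi\circ\Omega$ are unitary on $\vG$ and strongly continuous in $\lambda$. So the assertions follow from Theorem~\ref{thm:sq}.
\end{proof}

\subsection{Generalized eigenfunctions and Fourier transforms}

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
Let $\phi\in\vE_\lambda$ and $u=R(\lambda+\i0)\psi$. Green's formula gives
\[
\langle\psi,\phi\rangle=\tfrac12\lim_{T\to\infty}\int\nabla\chi_T\cdot(\bar u\nabla\phi-\phi\nabla\bar u)\,\d x .
\]
Since $[\nabla u]\le C[u]$, we get $|\langle\psi,\phi\rangle|\le C'\|F^+(\lambda)\psi\|\|\phi\|_{\vB^*}$. By the Riesz lemma $\phi$ lies in the range of $F^+(\lambda)^*$. By surjectivity of $F^+(\lambda)$, it is therefore of the form \eqref{eq:wm}. Likewise every $\xi_+$ and every $\xi_-$ occurs in \eqref{eq:wm}. By \eqref{eq:orth}, $\phi$ determines $\xi_\pm$. Hence every triple is of the form \eqref{eq:wm}, and all assertions follow.
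\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $f$ be a bounded Borel function supported in $I$, and let $\psi_1,\psi_2\in\vB$. Stone's formula gives
\[
\langle\psi_1,f(H)\psi_2\rangle=\int_If(\lambda)\langle F^\pm(\lambda)\psi_1,F^\pm(\lambda)\psi_2\rangle\,\d\lambda .
\]
So $\sum_jf_j(H)\psi_j\mapsto\sum_jf_jF^\pm(\cdot)\psi_j$ extends to an isometry on $1_I(H)\mathcal H$, and it intertwines $f(H)$ with $f$. Let $(\psi_j)$ be dense in $\vB$. A field orthogonal to the range is orthogonal to every $F^\pm(\lambda)\psi_j$ for almost all $\lambda$. It therefore vanishes.
\end{proof}

\section{Counterexamples}\label{sec:ex}

Both potentials below have $\kappa=0$. By dilation, the preceding results apply at every $\lambda>0$.

\subsection{Singular angular distributions}

Let $\omega\to0$ be a modulus that is not square Dini. Fix a non-zero $b\in C_{\rm c}^\infty((1,2))$ with $b\ge0$. Put $N_j=2^j$, $R_j=4^j$, $\omega_j=\omega(R_j)$ and
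\[
V(x)=\sum_{j\ge1}\omega_jR_j^{-1}b(r/R_j)\cos(N_j\hat x_1).
\]
Then $\sum\omega_j^2=\infty$, and $V$ obeys the bounds of Theorem~\ref{thm:opt} (1).

Fix $\lambda>0$, and take the splitting with $\VL=0$ and with $W$ a cut-off of $V$. Thus $t=r$, $\theta=\hat x$, and \eqref{eq:ang} is the measure $\mu_{u,u}$ of $u=R(\lambda+\i0)\psi$. Let $u\in\vO_0$, $v=\e^{-\i kr}u$ and $\nu=2\pi\mu_{u,u}$. The function $v$ is smooth for large $r$. By \eqref{eq:key2} and \eqref{eq:Fl},
\begin{gather}
\|v\|_T\le C'T^{1/2},\qquad\|\nabla v\|_T\le C'\omega(T),\label{eq:v}\\
\frac1T\int_T^{2T}\sup_{\|\eta\|_{C^1}\le1}\Bigl|k\int_{|x|=r}\eta(\hat x)|v|^2\,\d A-\nu(\eta)\Bigr|\,\d r\le C'\omega(T)T^{-1/2}.\label{eq:nu}
\end{gather}
Define
\[
a(\theta)=\frac{1-\theta_1^2}{2k},\qquad\beta(\theta)=k^{-1}\int b(s)\sin\bigl(a(\theta)/s\bigr)\,\d s .
\]
The function $\beta$ is analytic in $\theta_1$ and not identically zero. So its zero set has surface measure zero.

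The next lemma computes the oscillation that the $j$-th layer of $V$ produces in $\nu$.

\begin{lemma}\label{lem:riesz}
Let $f_j\in C^\infty(\Sd;\R)$ satisfy $|f_j|\le1$, $\|\nabla f_j\|_\infty=o(\omega_jN_j)$ and $\|\nabla^2f_j\|_\infty=o(N_j^2)$. Then
\[
\int f_j\theta_2\bigl(\cos(N_j\theta_1)+\omega_j\beta\bigr)\,\d\nu=o(\omega_j).
\]
\end{lemma}

\begin{proof}
We drop the index from $f_j$, $N_j$ and $R_j$, and write $s=r/R$. Note that $\omega_jN\to\infty$.

\emph{Step I.} Let $L=x_2\partial_1-x_1\partial_2$, so that $L\hat x_1=\hat x_2$. For large $r$ we have $(H-\lambda)Lu=-(LV)u$. Multiply by $G\bar u$, where $G\in C_{\rm c}^\infty$ is supported in this region, and integrate by parts. This gives
\begin{equation}\label{eq:L}
\int G(LV)|v|^2=\int\bigl(\tfrac12\Delta G-\i k\partial_rG\bigr)\bar vLv+\int(\nabla G\cdot\nabla\bar v)Lv .
\end{equation}
Fix $K\ge2$, and take
\[
G=f(\hat x)\sin(N\hat x_1)\,\zeta(s)\,\e^{-\i a(\hat x)/s},\qquad\zeta(s)=\chi(Ks)-\chi(s/K).
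\]
Below, $o(\cdot)$ refers to $j\to\infty$ with $K$ fixed, and the constants in $O(K^{-3/8})$ do not depend on $K$ or $j$.

\emph{Step II.} We compute the right-hand side of \eqref{eq:L}. By \eqref{eq:v} its last term is $O_K(N\omega_j^2)=o(N\omega_j)$. Since $\frac12N^2|\nabla\hat x_1|^2=ka/(Rs^2)$,
\[
\tfrac12\Delta G-\i k\partial_rG=\i k(\chi'_{KR}-\chi'_{R/K})f\sin(N\hat x_1)\e^{-\i a/s}+o(R^{-1}).
\]
The remainder contributes $o(N\omega_j)$. We also have $\int\chi_T'|vLv|\le C'\omega(T)T^{1/2}$. So the term with $\chi'_{R/K}$ contributes $N\omega_jO(K^{-3/8})$. Replacing $\e^{-\i a/s}$ by $1$ in the term with $\chi'_{KR}$ causes an error of the same size.

The imaginary part of what remains is
\[
\frac k2\int\chi'_{KR}f\sin(N\hat x_1)L|v|^2=-\frac{kN}2\int\chi'_{KR}f\hat x_2\cos(N\hat x_1)|v|^2+o(N\omega_j).
\]
Apply \eqref{eq:nu} with $T=KR$. The imaginary part of the right-hand side of \eqref{eq:L} is then
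\begin{equation}\label{eq:rhs}
-\frac N2\int f\theta_2\cos(N\theta_1)\,\d\nu+N\omega_j\bigl(O(K^{-3/8})+o(1)\bigr).
\end{equation}

\emph{Step III.} The imaginary part of the left-hand side of \eqref{eq:L} is
\[
\sum_i\frac{\omega_iN_i}{R_i}\int\zeta(s)b(r/R_i)\sin(a/s)f\hat x_2\sin(N\hat x_1)\sin(N_i\hat x_1)|v|^2 .
\]
Only indices with $|i-j|=O(\log K)$ occur. Expand the product of the last two sines into cosines. Apart from the constant $1/2$ for $i=j$, we get terms $\cos(N'\hat x_1)$ with $|N'|\ge N/2$. In these, write $\hat x_2\cos(N'\hat x_1)=L\sin(N'\hat x_1)/N'$ and integrate by parts. By \eqref{eq:v} each such integral is
\[
O_K\bigl(N^{-1}R(1+\|\nabla f\|_\infty)+R\omega_j\bigr)=o(R).
\]
In the constant term $\zeta=1$ on $\operatorname{supp}b$, and we use \eqref{eq:nu}. Altogether the sum equals
\[
\tfrac12N\omega_j\int f\theta_2\beta\,\d\nu+o(N\omega_j).
\]
Compare this with \eqref{eq:rhs}, let $j\to\infty$, and then let $K\to\infty$.
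\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt} (1)]
\emph{Step I.} Put $\Lambda_n=\sum_{j\le n}\omega_j^2$ and $X_j=\cos(N_j\theta_1)+\omega_j\beta$. For $0\le j\le n$ let
\[
Y_{n,j}=\Lambda_n^{-1}\sum_{i\le j}\omega_iX_i .
\]
With $g(y)=(1+y^2)^{1/2}-1$, Taylor's formula gives
\[
\int\theta_2^2\,g(Y_{n,n})\,\d\nu=\Lambda_n^{-1}\sum_{j\le n}\omega_j\int\theta_2^2\,g'(Y_{n,j-1})X_j\,\d\nu+O(\Lambda_n^{-1}).
\]
For $l=1,2$ we have $|\nabla^lY_{n,j-1}|\le C'(1+\Lambda_j^{-1}\omega_jN_j^l)$. So Lemma~\ref{lem:riesz} applies to $f_j=\theta_2g'(Y_{n_j,j-1})$ for any choice of $n_j\ge j$. The integrals on the right are therefore $o(\omega_j)$, uniformly in $n\ge j$. Since $\Lambda_n\to\infty$, the left-hand side tends to zero.

It follows that
\[
Z_n:=\Lambda_n^{-1}\sum_{j\le n}\omega_j\cos(N_j\theta_1)=Y_{n,n}-\beta
\]
tends to $-\beta$ in $\nu$-measure on $\{\theta_2\ne0\}$. On the other hand, the cosines are orthogonal on $[-\pi,\pi]$, so $Z_n\to0$ in surface measure. Pass to a subsequence along which both convergences hold almost everywhere. Then $\nu$ is concentrated on
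\[
\{\theta_2=0\}\cup\{\beta=0\}\cup\{Z_n\not\to0\},
\]
which has surface measure zero.

So $\mu_{u,u}$ is singular for $u\in\vO_0$. Limits of singular measures in total variation are singular, so the same holds for all $u\in\vK$. In particular Theorem~\ref{thm:sq} fails for this splitting.

\emph{Step II.} Now consider the splitting of Proposition~\ref{prop:eik}. Taylor expansion gives
\[
V(x+r^{1/2}z)=\sum_j\omega_jR_j^{-1}b(r/R_j)\cos(N_j\hat x_1+\zeta_j\cdot z)+O(r^{-3/2}\langle z\rangle^3),
\]
where $|\zeta_j|^2=R_j(1-\hat x_1^2)/r$. On the cone $|\hat x_1|\le3/4$ we have $|\zeta_j|>1/4$ in the non-zero term. By the choice of $\rho$, $\VL=O(r^{-3/2})$ there. Interpolation with $\nabla^3\VL=O(r^{-5/2})$ gives $\nabla^2\VL=O(r^{-13/6})$ for $|\hat x_1|\le2/3$.

We also have $\nabla\VL=O(r^{-3/2})$ everywhere. So $\hat y(t,\cdot)$ converges uniformly to a continuous map $\Omega$. It is homotopic to the identity, hence surjective. On the non-empty open set $O=\{|\Omega_1|<1/2\}$ it is a local diffeomorphism, by Step~I of the proof of Theorem~\ref{thm:dini}.

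If the conclusion of Theorem~\ref{thm:sq} held, some $u\in\vO$ would satisfy $u\simeq\phi_0$. Its angular distribution would be $\Omega_*\d\theta$. This measure dominates the non-zero absolutely continuous measure $\Omega_*(1_O\,\d\theta)$, which contradicts Step~I.
\end{proof}

\subsection{Drift of the rays}

\begin{proof}[Proof of Theorem~\ref{thm:opt} (2)]
After smoothing in the variable $\log r$ we may assume $\omega^{(j)}=O(\omega r^{-j})$ for all $j$. Let $V=\chi(r)\omega(r)\hat x_1$. Theorem~\ref{thm:sq} applies with $W=0$ and with $\VL$ a cut-off of $V$, because $\nabla^3V=O(r^{-3})$.

The unit tangent $e=\dot y/|\dot y|$ satisfies $e=\hat y+o(1)$ and $\dot e=-|\dot y|^{-1}(1-e\otimes e)\nabla U$. Hence its first component obeys
\[
\dot e_1=-k^{-2}\frac{\omega(t)}t\bigl(1-\hat y_1^2+o(1)\bigr),
\]
uniformly in $\theta$. Integrate in $\theta$ and $t$. Since $e_1$ is bounded and $\omega$ is not Dini,
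\[
\liminf_{t\to\infty}\int\bigl(1-\hat y_1(t,\theta)^2\bigr)\,\d\theta=0 .
\]
By \eqref{eq:y} we have $\partial_t\hat y=o(t^{-1})$. So there are $T_n\to\infty$ such that this integral tends to zero uniformly for $t\in[T_n/2,4T_n]$.

Let $u=R(\lambda+\i0)\psi$. By Theorem~\ref{thm:sq}, $u\simeq\xi_u(\theta)\phi_0$ with $\xi_u\in\vG$. Since $|\xi_u|^2$ is integrable,
\[
T_n^{-1}\int_{T_n\le r\le2T_n}(1-\hat x_1^2)|u|^2\,\d x\to0 .
\]
If also $u\simeq\phi_+^S[\xi]$, the same limit equals $(2\pi/k)\int(1-\theta_1^2)|\xi|^2\,\d\theta$. Hence $\xi=0$.
\end{proof}

\end{document}
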